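\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Constant lists minimize the number of list-colorings:\\
an asymptotically sharp threshold in the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$ of maximum degree $\Delta$, let $P(G,k)$ be its chromatic
polynomial and $P_\ell(G,k)$ its list-color function. We prove that
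$P_\ell(G,k)=P(G,k)$ for all $k\ge(1+o(1))\Delta$, where $o(1)$ depends only
on $\Delta$ and tends to $0$ as $\Delta\to\infty$. In this range, the constant
lists are the only minimizers for a connected graph. Equality was previously
known for $k\ge23.41\Delta$. The leading constant $1$ is best possible, since
equality can fail for some $k\ge\Delta-\sqrt{3\Delta}$.
\end{abstract}

\noindent\textbf{Keywords:} list-color function; chromatic polynomial;
hard-core model; entropy

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 05C15, 05C30, 05C31, 60C05

\section{Introduction}

All graphs are finite and simple. The \emph{chromatic polynomial} $P(G,k)$
counts the proper colorings of $G$ with colors from $[k]=\{1,\dots,k\}$. In
list-coloring, which goes back to Vizing~\cite{Viz} and to Erd\H os, Rubin and
Taylor~\cite{ERT}, each vertex has its own palette. A \emph{$k$-assignment} $L$
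gives each vertex $v$ a set $L(v)$ of $k$ colors, and an \emph{$L$-coloring} is
a proper coloring $\sigma$ with $\sigma(v)\in L(v)$ for every $v$. We write
$P(G,L)$ for the number of $L$-colorings. Its minimum over all $k$-assignments
is the \emph{list-color function} $P_\ell(G,k)$.

Constant lists show that $P_\ell(G,k)\le P(G,k)$, and Kostochka and
Sidorenko~\cite{KS} asked when equality holds. Donner~\cite{Don} proved that it
holds for all large $k$. So there is a least positive integer $\tau(G)$ such that
$P_\ell(G,k)=P(G,k)$ for every $k\ge\tau(G)$. This threshold is not bounded in
terms of the list chromatic number~\cite{Kaul}, and equality at one value of $k$
need not persist to the next~\cite{ZD1}.

The first bounds on $\tau(G)$ grew with the size of $G$. Thomassen~\cite{Tho}
obtained $|V(G)|^{10}+1$, Wang, Qian and Yan~\cite{WQY} obtained a bound linear
in $|E(G)|$, and Dong and Zhang~\cite{DZ} lowered it to $\max\{|E(G)|-1,1\}$. A
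bound in terms of the maximum degree, conjectured in~\cite{DZ}, was found
recently. To our knowledge it is the best such bound in the literature.

\begin{theorem}[\cite{ZD2}]\label{thm:ZD}
If $G$ has maximum degree $\Delta\ge3$, then $\tau(G)\le\lceil23.41\Delta\rceil$.
\end{theorem}

This raises the question of how large $\tau(G)$ can really be for a given maximum
degree. We answer it asymptotically. For a $k$-assignment $L$, put
\[
\alpha(uv)=|L(u)\setminus L(v)|\qquad\text{and}\qquad
D(L)=\sum_{uv\in E(G)}\alpha(uv).
\]

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $k_0$ with the following property. If
$k\ge k_0$ and $G$ has maximum degree at most $(1-\eps)k$, then every
$k$-assignment $L$ of $G$ satisfies
\[
P(G,L)\ge P(G,k)\exp\Bigl(\frac{e^{-10/\eps}}{3k^2}\,D(L)\Bigr).
\]
In particular $P_\ell(G,k)=P(G,k)$, and for connected $G$ the minimum is
attained only by constant lists.
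\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\tau_\Delta$ be the largest value of $\tau(G)$ over all graphs of maximum
degree at most $\Delta$. Then, as $\Delta\to\infty$,
\[
\Delta-\sqrt{3\Delta}<\tau_\Delta\le(1+o(1))\Delta .
\]
\end{theorem}

Thus, up to a factor $1+o(1)$, equality sets in as soon as the lists are long
enough for greedy coloring. We do not optimize $k_0$, and we do not decide
whether $\tau(G)\le\Delta+1$ always holds.

Theorem~\ref{thm:ZD} is proved with a polymer expansion. Our proof is
probabilistic and has two parts.

The first part concerns the hard-core model. If one color class of a random
coloring is recolored at random, then given the result, that class follows a
hard-core model. Yang~\cite{Yang} used these hidden models to study Glauber
dynamics. He controls them by the uniqueness threshold of the regular tree,
which requires about $(1+1/e)\Delta$ colors. We pass this barrier with
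Proposition~\ref{prop:tame}, a criterion for decay of correlations whose
hypothesis concerns occupation probabilities rather than activities. Its proof
exchanges components between two random independent sets, as in van den Berg and
Steif~\cite{BS}, with size-dependent probabilities, as in Vigoda's flip
dynamics~\cite{Vig}, and uses path coupling~\cite{BD}. The new point is that all
components below one random size are exchanged simultaneously. We also use the
birth process underlying the field dynamics of \cite{CFYZ,CE}.

The second part turns $L$ into a constant assignment with Batcher's sorting
network~\cite{Bat}. Submodularity of entropy, the principle behind Shearer's
inequality~\cite{CGFS}, gives the comparison for each comparator. The hidden
activities change along the way. We control this change by maximizing entropy
with a transportation penalty at each step, in the manner of~\cite{JKO}.

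Section~\ref{sec:prelim} contains the results on the hard-core model.
Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Section~\ref{sec:proof}.

\section{Preliminary results}\label{sec:prelim}

Until the proof of Theorem~\ref{thm:sharp}, we fix $\eps\in(0,1)$, an integer $k$
that is large in terms of $\eps$, and a graph $G=(V,E)$ of maximum degree
$\Delta\le(1-\eps)k$. Put
\[
b=2/\eps,\qquad M=32/\eps,\qquad T_0=\lceil24/\eps\rceil,\qquad
\gamma=T_0^{-1}\log(1+\eps/16).
\]
The letter $C$ and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on
$\eps$. We write $e^{\pm\delta}$ for a number in $[e^{-\delta},e^\delta]$, $I+v$
for $I\cup\{v\}$, and $N(\cdot)$, $N[\cdot]$ for open and closed neighborhoods.
Note that $|N[v]|\le k$. Vectors in this section have nonnegative entries and are
compared coordinatewise.

For $z\in[0,b/k]^V$, let $Z(z)=\sum_I\prod_{v\in I}z_v$, summed over the
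independent sets of $G$. The \emph{hard-core model} $\mu_z$ gives $I$ probability
$\prod_{v\in I}z_v/Z(z)$. We write $X$ for the random set, and $\E_z,\Cov_z$ for
expectation and covariance under $\mu_z$. For $W,I\subseteq V$, let $z_W$ be $z$
with the entries outside $W$ set to zero, and let $z^I$ be $z$ with the entries in
$N[I]$ set to zero. We combine these as $z_W^I$, and put $z^v=z^{\{v\}}$. Let
$\xi_v(X)=\one[X\cap N[v]=\emptyset]$, and
\[
r_v(z)=\E_z\xi_v=\frac{Z(z^v)}{Z(z)}=\frac{\partial\log Z}{\partial z_v},
\qquad h_{uv}(z)=\frac{\partial r_v}{\partial z_u}.
\]
Then $\mu_z(v\in X)=z_vr_v(z)$. Since $Z(z)\le Z(z_{V\setminus U})\prod_{u\in U}(1+z_u)$,
\begin{equation}\label{eq:empty}
\mu_z(X\cap U=\emptyset)\ge e^{-b|U|/k},\qquad\text{and so}\qquad r_v(z)\ge e^{-b}.
\end{equation}

For a function $f$ on independent sets, let $\nabla_vf$ be the maximum of
$|f(I+v)-f(I)|$ over the $I$ with $I+v$ independent. A \emph{weight} is a vector
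$w$ with $w_u\le e^\gamma w_v$ whenever $u$ and $v$ are adjacent. We call
$y\in[0,b/k]^V$ \emph{tame} if
\begin{equation}\label{eq:tame}
|\Cov_z(f,g)|\le M\sum_uz_uw_u\nabla_uf
\end{equation}
for all $z\le y$, all weights $w$, and all $f,g$ with $\nabla_vg\le w_v$ for every
$v$. Any vector below a tame vector is tame.

\begin{lemma}\label{lem:infl}
Let $y$ be tame, $w$ a weight, and $z,z'\le y$. Then
$\sum_vw_v|h_{uv}(z)|\le2Mkw_u$ whenever $y_u>0$, and
\begin{equation}\label{eq:infl}
\sum_vw_v|r_v(z)-r_v(z')|\le2Mk\sum_uw_u|z_u-z'_u|.
\end{equation}
\end{lemma}

\begin{proof}
We have $z_uh_{uv}(z)=\Cov_z(\one[u\in X],\xi_v)$. Any function
$g=\sum_v\pm w_v\xi_v$ has $\nabla_{v}g\le2kw_{v}$ for all $v$. So \eqref{eq:tame}
gives the first claim when $z_u>0$, and continuity gives it when $y_u>0$.
Integrating from $z$ to $z'$ gives \eqref{eq:infl}.
\end{proof}

Every law $\rho$ on subsets of $V$ has a \emph{birth process}. Sample $X\sim\rho$,
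give the vertices independent uniform labels in $[0,1]$, and let $X_t$ consist of
the vertices of $X$ with label at most $t$. Given the history up to time $t$, with
$X_t=I$, the set $X\setminus I$ has law
$\rho_{t,I}(J)\propto\rho(I\cup J)(1-t)^{|J|}$. So $(X_t)$ is a Markov process in
which $v$ is born at rate $q^\rho_v(t,I)=(1-t)^{-1}\sum_{J\ni v}\rho_{t,I}(J)$. For
$\rho=\mu_z$ we have $\rho_{t,I}=\mu_{(1-t)z^I}$, and the rate is
\begin{equation}\label{eq:rate}
q_v(t,I)=z^I_v\,r_v\bigl((1-t)z^I\bigr).
\end{equation}

A law $\rho$ on independent sets is a \emph{$\delta$-approximation} of $\mu_z$ if
$\rho(I+v)=e^{\pm\delta}z_v\rho(I)$ whenever $I$ is independent and
$I\cap N[v]=\emptyset$.

\begin{lemma}\label{lem:stab}
There is $C_1=C_1(\eps)$ such that the following holds. Let $y\in[0,b/k]^V$ satisfy
$\sum_v|h_{uv}(z)|\le4Mk$ whenever $z\le y$ and $y_u>0$. If $z\le y$, $\delta\le1$,
and $\rho$ is a $\delta$-approximation of $\mu_z$, then for every $u$,
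\[
|\rho(u\in X)-\mu_z(u\in X)|\le C_1\delta z_u .
\]
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, let $\err(\theta)$ be the supremum of $|\E_\rho\xi_u-r_u(z)|$
over all $u\in V$, all $z\le\theta y$, and all $\delta$-approximations $\rho$ of
$\mu_z$. As $\rho(u\in X)=e^{\pm\delta}z_u\E_\rho\xi_u$, it suffices to show that
$\err(1)=O(\delta)$.

Fix such $u,z,\rho$. The function
\[
\Psi_t(I)=\E_z[\xi_u\mid X_t=I]=\xi_u(I)\,r_u((1-t)z^I)
\]
solves the backward equation for the rates \eqref{eq:rate}. Evaluating it along the
birth process of $\rho$ gives
\[
\E_\rho\xi_u-r_u(z)=\int_0^1\E_\rho\sum_v(q_v^\rho-q_v)(t,X_t)\,
\bigl(\Psi_t(X_t+v)-\Psi_t(X_t)\bigr)\,dt .
\]
Let $I=X_t$ and $x=(1-t)z^I$. Since $\rho_{t,I}$ is a $\delta$-approximation of $\mu_x$,
\[
|q_v^\rho-q_v|\le z_v^I\bigl(\err((1-t)\theta)+2\delta\bigr),\qquad z_v^I\le\theta b/k .
\]
We claim that $\sum_{v\notin N[I]}|\Psi_t(I+v)-\Psi_t(I)|=O(k)$. We may assume
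$\xi_u(I)=1$. The vertices of $N[u]$ contribute at most $k$. For the others, the
identity $r_v(x)r_u(x^v)=r_u(x)r_v(x^u)$ and \eqref{eq:empty} give
\[
\sum_v|r_u(x^v)-r_u(x)|\le e^b\sum_v|r_v(x^u)-r_v(x)|
\le e^b\cdot4Mk\,\|x-x^u\|_1\le4e^bbMk .
\]
This proves the claim. Hence $\err(\theta)\le C\int_0^\theta(\err(t)+2\delta)\,dt$,
and Gronwall's inequality finishes the proof.
\end{proof}

Fix from now on $\delta=\min\{\eps/16,\ \eps/(12bC_1)\}$. The next result is our
criterion for tameness.

\begin{proposition}\label{prop:tame}
Let $y\in[0,b/k]^V$ have support $\Gamma$, and let $s>0$. For each $c$ in a finite
set $\B$, let $\rho_c$ be a law on the independent subsets of a set
$V_c\subseteq V$. Suppose that for every $v\in\Gamma$:
\begin{enumerate}
\item[(i)] the number $n_v$ of $c\in\B$ with $v\in V_c$ lies in $[(1-\delta)s,2s]$;
\item[(ii)] $\rho_c(I+v)=e^{\pm\delta}y_v\rho_c(I)$ whenever $v\in V_c$, $I$ is
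independent and $I\cap N[v]=\emptyset$;
\item[(iii)] $\sum_{c\in\B}\E_{\rho_c}|X\cap N[v]|\le(1-\eps/2)s$.
\end{enumerate}
Then $y$ is tame.
\end{proposition}

\begin{proof}
Assume $\Gamma\ne\emptyset$. Let $\Upsilon(\theta)$ be the maximum of
$\sum_v|h_{uv}(z)|$ over $u\in\Gamma$ and $z\le\theta y$. This function is
continuous on $[0,1]$, and $\Upsilon(0)\le k$. We show that $\theta y$ is tame
whenever $\Upsilon(\theta)\le4Mk$. By Lemma~\ref{lem:infl}, $\Upsilon$ then takes no
value in $(2Mk,4Mk]$, so $\Upsilon(1)\le2Mk$ and $y$ is tame. So assume
$\Upsilon(\theta)\le4Mk$, and fix $z\le\theta y$ and a weight $w$.

\smallskip
\noindent\emph{Step 1: exact partners.}
For $c\in\B$, take a sample from $\rho_c$ and mark each of its vertices
$v\in\Gamma$ independently with probability $z_v/y_v$. Let $F$ be the set of its
unmarked vertices, and let $U=V_c\setminus N[F]$. By (ii), the law of the marked set
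given $F$ is a $\delta$-approximation of $\mu_{z_U}$. Replace the marked set by an
exact sample $Y\sim\mu_{z_U}$, and put $m_c(v)=\E|(F\cup Y)\cap N[v]|$. By
Lemma~\ref{lem:stab}, (i) and (iii), every $v\in\Gamma$ satisfies
\begin{equation}\label{eq:partner}
\sum_cm_c(v)\le(1-\eps/2)s+2sbC_1\delta\le(1-\eps/3)s .
\end{equation}

\noindent\emph{Step 2: a Markov chain.}
Let $T\in\{0,\dots,T_0\}$ be a random variable with
\[
j\,\Pp(T\ge j)=\psi(j):=\max\{1-j/T_0,0\}\qquad(j\ge1).
\]
For $c\in\B$, define a Markov operator $\mathsf R_c$ on the independent subsets of
the support of $z$. Given $X$, sample $(F,Y)$ and $T$ independently. Call a component
$K$ of $G[X\sd Y]$ \emph{active} if $K\subseteq U$ and $|K|\le T$. Exchange $X$ and
$Y$ on all active components, and let $X'$ be the new value of $X$.

Suppose $X\sim\mu_z$, and condition on $F$, $T$, $X\cap Y$ and $X\sd Y$. Each
component inside $U$ is connected and bipartite, and the two ways of giving its sides
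to $X$ and $Y$ have equal weight. For the other components there is no choice. So
the orientations of the active components are independent fair signs, and the move
reverses all of them. In particular, $\mathsf R_c$ preserves $\mu_z$.

\smallskip
\noindent\emph{Step 3: contraction.}
Apply the move, with the same $(F,Y,T)$, to two states $X$ and $X+v$. Let $d$ be the
expected size of the symmetric difference of the results, given $(F,Y)$, and let
$m=|(F\cup Y)\cap N[v]|$. If $v\in Y$, then $v\in V_c$ and $v$ is isolated in
$X\cup Y$, so $d=1-\psi(1)=1/T_0$.

Let $v\notin Y$. The component $K$ of $v$ in $G[(X+v)\sd Y]$ consists of $v$ and
$\ell\le|Y\cap N(v)|$ components $K_1,\dots,K_\ell$ of $G[X\sd Y]$. If $K$ is active,
then so are all $K_j$, and the two results coincide. Otherwise they differ exactly
on $v$ and the active $K_j$. Hence, if $K\subseteq U$,
\[
d=1-\Pp(T\ge|K|)+\sum_j|K_j|\bigl(\Pp(T\ge|K_j|)-\Pp(T\ge|K|)\bigr)
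=1-\psi(|K|)+\sum_j\psi(|K_j|)\le\ell+\frac1{T_0},
\]
because $1-\psi$ is subadditive. If $K\not\subseteq U$, then
$d\le1+|\{j:K_j\subseteq U\}|$, and there are three cases.
\begin{itemize}
\item If $v\in U$, then some $K_j$ is not inside $U$, so $d\le\ell\le m$.
\item If $v\in V_c\setminus U$, then $F$ meets $N[v]$, so $d\le1+\ell\le m$.
\item If $v\notin V_c$, the results differ at $v$ and, on average, at no more than $m$
other vertices.
\end{itemize}
All differences lie within distance $T_0$ of $v$. So their expected total
$w$-weight is at most
\[
w_v\Bigl(\one[v\notin V_c]+e^{\gamma T_0}\bigl(m_c(v)+\one[v\in V_c]/T_0\bigr)\Bigr).
\]
By (i) and \eqref{eq:partner}, the sum of this bound over $c$ is at most
\[
w_v\bigl(|\B|-(1-\delta)s+(1+\eps/16)(1-\eps/4)s\bigr)\le w_v\bigl(|\B|-\eps s/8\bigr).
\]
Put $\mathsf R=|\B|^{-1}\sum_c\mathsf R_c$. We have shown that if $\nabla_vg\le w_v$
for all $v$, then $\nabla_v\mathsf Rg\le(1-\eps s/(8|\B|))w_v$ on the state space.
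Therefore $\phi=|\B|^{-1}\sum_{j\ge0}\mathsf R^j(g-\E_zg)$ converges, and
\[
\sum_c(\phi-\mathsf R_c\phi)=g-\E_zg,\qquad\nabla_v\phi\le\frac{8w_v}{\eps s}.
\]

\noindent\emph{Step 4: the covariance.}
It follows that $\Cov_z(f,g)=\sum_c\E[f(X)(\phi(X)-\phi(X'))]$, where $X'$ comes from
$X\sim\mu_z$ by the move $\mathsf R_c$. Condition as in Step~2. Then
$\phi(X)-\phi(X')$ has mean zero. Changing the sign of one active component $K$
changes $f(X)$ by at most $\sum_{u\in K}\nabla_uf$. It changes $\phi(X)-\phi(X')$ by
at most $32|K|w_u/(\eps s)$, for any $u\in K$.

If two functions of independent fair signs change by at most $a_K$ and $a'_K$ with
the sign $K$, then their covariance is at most $\frac14\sum_Ka_Ka'_K$ in absolute
value, as one sees by exposing the signs one at a time. Also
$|K|\,\Pp(T\ge|K|)\le1$ and $\Pp(u\in X\sd Y)\le2z_u$, and active components lie in
$V_c$. Hence
\[
|\Cov_z(f,g)|\le\sum_c\frac8{\eps s}\sum_{u\in V_c}2z_uw_u\nabla_uf
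\le M\sum_uz_uw_u\nabla_uf . \qedhere
\]
\end{proof}

We next study the effect of cutting a vertex set in two. For disjoint
$A,B\subseteq V$, let $E(A,B)$ be the set of edges between them, let $d^\times(v)$ be
the number of these edges at $v$, and put
\[
J_{A,B}(z)=\log Z(z_A)+\log Z(z_B)-\log Z(z_{A\cup B}).
\]

\begin{lemma}\label{lem:cut}
Let $z$ be tame, and let $A,B$ be disjoint.
\begin{enumerate}
\item[(i)] For every weight $w$, we have
$\sum_{v\in A}w_v|r_v(z_{A\cup B})-r_v(z_A)|\le\frac Ck\sum_{v\in A}w_vd^\times(v)$.
\item[(ii)] Let $\mu=\mu_{z_{A\cup B}}$, and let $\mu'$ be the law of the union of
independent samples from $\mu_{z_A}$ and $\mu_{z_B}$. Let $f$ be a function on the
subsets of the support of $z_{A\cup B}$ that changes by at most $\lambda\le1$ when
one vertex is added. Then
\[
\bigl|\log\E_\mu e^f-\log\E_{\mu'}e^f\bigr|\le C\lambda|E(A,B)|/k^2 .
\]
\end{enumerate}
\end{lemma}

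\begin{proof}
We may assume $z=z_{A\cup B}$.

(i) Let $X\sim\mu_z$ and $Y=X\cap B$. For $v\in A$ we have
$r_v(z)=\E\bigl[\one[v\notin N(Y)]\,r_v(z_A^Y)\bigr]$. By \eqref{eq:infl}, the sum in
(i) is at most $(1+2Mb)\,\E\sum_{v\in A\cap N(Y)}w_v$. Now use
$\Pp(v\in N(Y))\le bd^\times(v)/k$.

(ii) The birth rates $q$ of $\mu$ are given by \eqref{eq:rate}. Those of $\mu'$ are
$q'_v(t,I)=z_v^{I\cap A}r_v((1-t)z_A^{I\cap A})$ for $v\in A$, and similarly for $B$.
Both formulas make sense for every set $I$. By \eqref{eq:infl}, adding one vertex to
$I$ changes each of the vectors $q,q'$ by $O(1)$ in $\ell_1$. Part (i) applied to
$(1-t)z^I$, together with \eqref{eq:infl} and
$\|z_A^I-z_A^{I\cap A}\|_1\le\frac bk\sum_{u\in I\cap B}d^\times(u)$, gives
\begin{equation}\label{eq:source}
\|q(t,I)-q'(t,I)\|_1\le C\Bigl(\frac{|E(A,B)|}{k^2}+\frac1k\sum_{u\in I}d^\times(u)\Bigr).
\end{equation}

Couple the two birth processes $(X_t)$ and $(X'_t)$ by letting $v$ be born in both at
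rate $\min\{q_v(t,X_t),q'_v(t,X'_t)\}$, and in one alone at its remaining rate.
Reweight this coupling by $e^{f(X_1)}/\E_\mu e^f$, and write $\tilde\E$ for the new
expectation. This is a Doob transform by $\Psi_t(I)=\E_\mu[e^{f(X_1)}\mid X_t=I]$. It
multiplies the rate of each jump that adds $v$ to $X_t=I$ by
$\Psi_t(I+v)/\Psi_t(I)$, and leaves the other rates unchanged. This factor is at most
$e^{b+1}$, because with $x=(1-t)z^I$,
\[
\Psi_t(I)\ge r_v(x)\,\E_{x^v}e^{f(I\cup X)}\ge e^{-b-1}\Psi_t(I+v).
\]
So, after reweighting, each vertex lies in $X_t$ with probability $O(1/k)$, and
$|X_t\sd X_t'|$ increases at rate at most $C\|q(t,X_t)-q'(t,X'_t)\|_1$. By
\eqref{eq:source} and the Lipschitz bound on $q'$, the function
$d(t)=\tilde\E|X_t\sd X'_t|$ satisfies
\[
d(t)\le C\int_0^t\bigl(d(t')+|E(A,B)|/k^2\bigr)\,dt' .
\]
Hence $d(1)\le C|E(A,B)|/k^2$. Jensen's inequality gives
\[
\E_{\mu'}e^f=\E_\mu e^f\cdot\tilde\E\,e^{f(X'_1)-f(X_1)}\ge\E_\mu e^f\cdot e^{-\lambda d(1)}.
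\]
The same argument applies with $\mu$ and $\mu'$ interchanged, since $\mu'$ is a
hard-core model on $G-E(A,B)$.
\end{proof}

Let $H$ denote entropy, with natural logarithms. For $W\subseteq V$ and $X\sim\mu_z$, put
\[
\Phi_z(W)=H(X\cap W)+\sum_{v\in W}\mu_z(v\in X)\log z_v,\qquad
\kappa_W(z)=\log Z(z_W)-\Phi_z(W),
\]
where $0\log0=0$. Then $\kappa_W(z)$ is the relative entropy of the law of $X\cap W$
with respect to $\mu_{z_W}$. So it is nonnegative, and it vanishes if $W$ contains
all or none of the support of $z$.

\begin{lemma}\label{lem:entropy}
Let $z,z'$ be tame.
\begin{enumerate}
\item[(i)] $|J_{A,B}(z)-J_{A,B}(z')|\le\|z-z'\|_1$ for disjoint $A,B$, and
$|\kappa_W(z)-\kappa_W(z')|\le C\|z-z'\|_1$ for every $W$.
\item[(ii)] For all $A,B\subseteq V$,
\[
\Phi_z(A)+\Phi_z(B)-\Phi_z(A\cup B)-\Phi_z(A\cap B)\ge
e^{-5b}\sum_{uv\in E(A\setminus B,\,B\setminus A)}z_uz_v .
\]
\end{enumerate}
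\end{lemma}

\begin{proof}
(i) Each partial derivative of $J_{A,B}$ is zero or a difference of two
probabilities. For $\kappa_W$, put $\overline W=V\setminus W$. From
$\mu_z(X\cap W=I)=\prod_{v\in I}z_v\cdot Z(z_{\overline W}^I)/Z(z)$ we get
\[
\kappa_W(z)=J_{W,\overline W}(z)+\E_zg,\qquad
g(X)=\log Z(z_{\overline W}^{X\cap W})-\log Z(z_{\overline W}).
\]
Here $\nabla_ug\le b$ for all $u$, and $|\partial g/\partial z_v|\le1$. Moreover,
\[
\frac{\partial}{\partial z_v}\E_zg=\E_z\frac{\partial g}{\partial z_v}
+\E_z\bigl[\xi_v(X)(g(X+v)-g(X))\bigr]+\Cov_z(\xi_v,g).
\]
By \eqref{eq:tame}, this is at most $1+b+Mb^2$ in absolute value at a tame point.
Integrate from $z$ to the coordinatewise minimum of $z$ and $z'$, and from there to $z'$.

(ii) Put $A'=A\setminus B$. The left side is the mutual information of $X\cap A'$ and
$X\cap(B\setminus A)$ given $X\cap A\cap B$. Order $B\setminus A$, and let $R_v$
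consist of $A\cap B$ and the vertices of $B\setminus A$ before $v$. By the chain
rule, the left side is the sum, over $v\in B\setminus A$, of the mutual information
of $\one[v\in X]$ and $X\cap A'$ given $X\cap R_v$.

Given $X\cap R_v$, the rest of $X$ has law $\mu_x$ with
$x=z_{V\setminus R_v}^{X\cap R_v}$. The event $v\in X$ forces
$X\cap A'\cap N(v)=\emptyset$. So the mutual information under $\mu_x$ is at least
\[
-\mu_x(v\in X)\log\mu_x\bigl(X\cap A'\cap N(v)=\emptyset\bigr)
\ge\mu_x(v\in X)\sum_{u\in A'\cap N(v)}\mu_x\bigl(X\cap N(v)=\{u\}\bigr).
\]
By \eqref{eq:empty}, this is at least $e^{-3b}\sum_{u\in A'\cap N(v)}x_ux_v$. Finally,
$x_ux_v=z_uz_v$ whenever $X$ misses $N[u]\cup N[v]$, which has probability at least
$e^{-2b}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now relate list-colorings to tame hard-core models, and then pass from constant
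lists to an arbitrary assignment by splitting and merging colors. Put
$\Lambda=k^{-1/4}$.

\subsection{Two results on nearly uniform colorings}

Let $L$ be a $k$-assignment. Up to the names of the colors, $L$ is determined by their
\emph{supports} $V_c=\{v:c\in L(v)\}$. We allow empty supports. For a map $\sigma$
with $\sigma(v)\in L(v)$ for all $v$, proper or not, define
\[
y_v(\sigma)=\frac1{|L(v)\setminus\sigma(N(v))|}\in\Bigl[\frac1k,\frac1{\eps k}\Bigr].
\]
Recoloring one vertex changes $y(\sigma)$ by at most $b^2/k$ in $\ell_1$. A
\emph{potential} is a real function $\Pi$ on the finite set
$\{1,\frac12,\dots,\frac1k\}^V$ with $|\Pi(y)-\Pi(y')|\le\Lambda k\|y-y'\|_1$. So one
recoloring changes $\Pi(y(\sigma))$ by at most $b^2\Lambda$.

A law on $L$-colorings is \emph{nearly uniform} if it is proportional to
$e^{\Pi(y(\sigma))}$ for some potential $\Pi$. Under such a law, a vertex receives any
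given color with probability at most $b/k$, conditionally on all other vertices.
Hence, if at most $n$ colors are specified at each vertex, then
\begin{equation}\label{eq:dom}
\Pp(\text{at least $j$ vertices of $N[v]$ receive a specified color})\le(ebn/j)^j .
\end{equation}

Let $\B$ be a set of colors, put $n_v=|L(v)\cap\B|$, and let $V_0$ be a set of vertices
with $n_v\le2\sqrt k$. Fix a linear order on $V$. To \emph{erase} $\B$ on $V_0$ from an
$L$-coloring $\sigma$, go through $S=\{v\in V_0:\sigma(v)\in\B\}$ in increasing order.
Give each $v\in S$ a uniformly random color of $L(v)\setminus\B$ that does not
currently appear on $N(v)$. The probability of obtaining a possible outcome $\eta$ is
\[
\omega_\eta(S)=\prod_{v\in S}\frac1{a_v(S)},
\]
where $a_v(S)$ counts the colors of $L(v)\setminus\B$ not used by $\eta$ on
$N(v)\setminus\{u\in S:u>v\}$. For $v\in V_0$ we have $a_v(S)\ge k/b$, and we put
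$x_v=1/a_v(\emptyset)$, a function of $\eta$ and $\B$. Adding a vertex to $S$ raises
$a_u$ by at most one at its neighbors $u$, and changes it nowhere else. Therefore
\begin{equation}\label{eq:omega}
x_v\,e^{-2b|S\cap N(v)|/k}\le\frac{\omega_\eta(S+v)}{\omega_\eta(S)}\le x_v
\qquad(v\in V_0\setminus S).
\end{equation}
Comparing the colors available at $v$ before and after the erasure also gives
\begin{equation}\label{eq:xy}
0\le\log\bigl(x_v/y_v(\sigma)\bigr)\le b\bigl(n_v+|S\cap N(v)|\bigr)/k\qquad(v\in V_0).
\end{equation}

\begin{lemma}\label{lem:good}
Let $\sigma$ be a nearly uniform random $L$-coloring. On an extension of the
probability space there is a random set $\Gamma\subseteq V$ such that
$y(\sigma)_\Gamma$ is always tame, and $\Pp(v\notin\Gamma)\le\exp(-k^{1/20})$ for
every $v$.
\end{lemma}

\begin{proof}
Let $s=\sqrt k$. Put each color in $\B$ with probability $1/s$, independently of the
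other colors and of $\sigma$. Let $V_0=\{v:|n_v-s|\le\delta s\}$, and erase $\B$ on
$V_0$ to obtain $\eta$. For $c\in\B$, let $\rho_c$ be the conditional law of
$\sigma^{-1}(c)$ given $(\B,\eta)$.

Given $(\B,\eta)$, the possible values of $\sigma$ are the $L$-colorings obtained from
$\eta$ by giving colors of $\B$ to the vertices of some set $S\subseteq V_0$. Their
probabilities are proportional to $e^{\Pi(y(\sigma))}\omega_\eta(S)$. Returning a
vertex of $S$ to its color in $\eta$ gives another possible value.

Let $v\in V_0\cap V_c$, and let $I$ be an independent set that misses $N[v]$. Giving
$v$ the color $c$ is a bijection from the possible $\sigma$ with $\sigma^{-1}(c)=I$ and
$v\notin S$ onto those with $\sigma^{-1}(c)=I+v$. Condition further on
$\sigma^{-1}(c)=I$, if this is possible. By the upper bound in \eqref{eq:omega}, each
$u\in N[v]$ then lies in $S$ with probability $O(s/k)$. So $|S\cap N(v)|$ has mean
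$O(s)$, and both bounds in \eqref{eq:omega} together give
\begin{equation}\label{eq:approx}
\rho_c(I+v)=(1+O(\Lambda))\,x_v\,\rho_c(I).
\end{equation}

Let $Y_v$ be the number of $u\in N[v]$ with $\sigma(u)\in\B$, and define
\[
\Gamma=\bigl\{v\in V_0:\ |S\cap N(v)|\le k^{3/4}\ \text{ and }\
\E[Y_v\mid\B,\eta]\le(1-\eps/2)s\bigr\}.
\]
On $\Gamma$ we have $x_v=(1+O(\Lambda))y_v(\sigma)$ by \eqref{eq:xy}. So, by
\eqref{eq:approx}, in every outcome the vector $y(\sigma)_\Gamma$ and the laws $\rho_c$
satisfy the hypotheses of Proposition~\ref{prop:tame}. Thus $y(\sigma)_\Gamma$ is tame.

By Chernoff's bound and \eqref{eq:dom}, the probability that $v\notin V_0$ or
$|S\cap N(v)|>k^{3/4}$ is $e^{-\Omega(\sqrt k)}$. By \eqref{eq:dom} again, with
probability at least $1-e^{-2k^{1/10}}$ no color appears more than $k^{1/10}$ times on
$N[v]$. Given such a $\sigma$, the variable $Y_v$ is a sum of independent terms in
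$[0,k^{1/10}]$, with mean at most $(1-\eps)s+1$. Chernoff's bound now gives
\[
\Pp\bigl(Y_v>(1-3\eps/4)s\bigr)\le e^{-k^{1/10}} .
\]
Since $Y_v\le k$, Markov's inequality shows that $\E[Y_v\mid\B,\eta]>(1-\eps/2)s$ has
probability at most $Ck\,e^{-k^{1/10}}$. Adding these bounds proves the lemma.
\end{proof}

Now let $A,B$ be disjoint. Consider two $k$-assignments that are identical except as
follows: $L^{\rm m}$ has one color with support $A\cup B$, while $L^{\rm s}$ has instead
two colors with supports $A$ and $B$. We say that $L^{\rm s}$ comes from $L^{\rm m}$ by a
\emph{split}, and $L^{\rm m}$ from $L^{\rm s}$ by a \emph{merge}, with \emph{cut} $E(A,B)$.

Erase the color or colors in question, with $V_0=V$. The possible outcomes $\eta$, the
vector $x$ and the function $\omega_\eta$ are the same for both assignments. For
$X\subseteq A\cup B$, give each vertex of $X$ the erased color in its list, and keep
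$\eta$ elsewhere. Let $y^{\rm m}(X)$ and $y^{\rm s}(X)$ be the resulting vectors
$y(\cdot)$ for the two assignments. For a potential $\Pi$, put
\[
\Xi^{\rm m}(\eta)=\sum_X\omega_\eta(X)\,e^{\Pi(y^{\rm m}(X))},\qquad
\Xi^{\rm s}(\eta)=\sum_X\omega_\eta(X)\,e^{\Pi(y^{\rm s}(X))}.
\]
The first sum is over the subsets of $A\cup B$ that are independent in $G$, and the
second over those independent in $G-E(A,B)$. Since the erasure probabilities sum to
one, for each of the two assignments we have
\begin{equation}\label{eq:total}
\sum_\eta\Xi(\eta)=\sum_\sigma e^{\Pi(y(\sigma))},
\end{equation}
where $\sigma$ ranges over its colorings.

\begin{lemma}\label{lem:step}
Fix $\eta$. Let $z$ be tame with support $\Gamma$, and suppose that
$|\log(x_v/z_v)|\le\Lambda$ for $v\in\Gamma$. Put
$\beta_v=e^{-\gamma\dist(v,V\setminus\Gamma)}$, with $\beta_v=0$ if the distance is
infinite. Then
\[
\Bigl|\log\frac{\Xi^{\rm s}(\eta)}{\Xi^{\rm m}(\eta)}-J_{A,B}(z)\Bigr|
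\le\frac C{k^2}\sum_{uv\in E(A,B)}(\Lambda+\beta_u+\beta_v).
\]
\end{lemma}

\begin{proof}
Let $f(X)=\Pi(y^{\rm m}(X))$. By \eqref{eq:omega}, the term of $X$ in $\Xi^{\rm m}$ equals
$e^{f(X)}\prod_{v\in X}x_v$. We first replace each term of $\Xi^{\rm s}$ by this
expression. The vectors $y^{\rm m}(X)$ and $y^{\rm s}(X)$ differ only at vertices joined
to $X$ by an edge of $E(A,B)$. So, by \eqref{eq:omega}, the logarithm of the term changes
by at most
\[
\frac{2b}k\,|E(X\cap A,X\cap B)|+\frac{b^2\Lambda}k\sum_{u\in X}d^\times(u).
\]
For both the old and the new terms, adding a vertex to $X$ multiplies the term by
$O(1/k)$. Under the corresponding laws, a given vertex therefore lies in $X$ with
probability $O(1/k)$, and a given pair with probability $O(1/k^2)$. Jensen's inequality,
applied in both directions, shows that $\log\Xi^{\rm s}$ changes by
$O(\Lambda|E(A,B)|/k^2)$.

Next, for each edge $uv\in E(A,B)$ with an end outside $\Gamma$ in turn, delete from the
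sum all sets containing both $u$ and $v$. By the same bound on pairs, each such step
changes the logarithm by $O(1/k^2)$. These edges have $\beta_u+\beta_v\ge1$.

In the two sums, $F=X\setminus\Gamma$ now ranges over the same sets. For fixed $F$, put
\[
f_F(I)=f(F\cup I)+\sum_{v\in I}\log(x_v/z_v).
\]
The ratio of the two partial sums is
$e^{J_{A,B}(z^F)}\,\E_{\mu'}e^{f_F}/\E_\mu e^{f_F}$, where $\mu,\mu'$ are the laws of
Lemma~\ref{lem:cut}(ii) for the tame vector $z^F$. That lemma, with
$\lambda=(b^2+1)\Lambda$, shows that the logarithm of the ratio is
$J_{A,B}(z^F)+O(\Lambda|E(A,B)|/k^2)$.

Finally, $\beta$ is a weight, and $0\le z_v-z_v^F\le e^\gamma b\beta_v/k$. Also
$\partial J_{A,B}/\partial z_v=r_v(z_A)-r_v(z_{A\cup B})$ for $v\in A$, and similarly for
$B$. Integrating Lemma~\ref{lem:cut}(i) along the segment from $z$ to $z^F$ gives
\[
|J_{A,B}(z^F)-J_{A,B}(z)|\le\frac C{k^2}\sum_{uv\in E(A,B)}(\beta_u+\beta_v).
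\]
These estimates are uniform in $F$, so the lemma follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}

We first treat a $k$-assignment $L$ that uses at most $2k^4$ colors. Add colors with
empty support until there are $n=2^p$ colors, where $2k^4\le n<4k^4$. Place the supports
on wires $1,\dots,n$ in a uniformly random order.

A \emph{comparator} replaces the sets $(A,B)$ on two wires by $(A\cup B,A\cap B)$. For
each vertex $v$, it acts as an ordinary comparator on the $0$--$1$ vector that records
which wires contain $v$. We apply Batcher's odd--even merge sort~\cite{Bat}, one
comparator at a time. This network sorts the first half of the wires recursively, then
sorts the second half, and then merges the two halves. Its comparators can be arranged
in at most $p^2$ rounds, each acting on disjoint pairs of wires, without changing the
order in which any wire meets them. The output is $k$ copies of $V$ followed by empty
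sets, that is, a constant assignment.

A \emph{block} is a set of wires of the form $\{i2^j+1,\dots,(i+1)2^j\}$. Call $v$
\emph{balanced} if, for every block $I$, the number of colors of $L(v)$ placed in $I$ is
within $k^{3/5}$ of $k|I|/n$. By Hoeffding's inequality for sampling without replacement,
$v$ fails to be balanced with probability at most $4n\exp(-2k^{1/5})$. Let $\partial W$
denote $E(W,V\setminus W)$.

\begin{lemma}\label{lem:sort}
Write $(A,B)$ for the input of a comparator.
\begin{enumerate}
\item[(i)] An edge $uv$ lies in $E(A\setminus B,B\setminus A)$ for exactly $\alpha(uv)$
comparators, and in $\partial A$ for at most $2p^2\alpha(uv)$ comparators.
\item[(ii)] At any moment, among the wires already touched by a comparator, at most
$k^{2/3}$ carry a set that contains some but not all of the balanced vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Count the wires whose set $W$ has $uv\in\partial W$. This count starts at
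$2\alpha(uv)$ and ends at $0$. A comparator lowers it by $2$ if
$uv\in E(A\setminus B,B\setminus A)$, and otherwise leaves it unchanged. Both claims
follow, the second by counting round by round.

(ii) The touched wires lie in at most $p$ sorted blocks and one block whose sorted halves
are being merged. In a sorted block, the $0$--$1$ vectors of all balanced vertices lie
between two fixed sorted vectors, which differ in at most $2k^{3/5}$ places. Comparators
are monotone and preserve the number of ones. So in the block being merged, the vectors
of the balanced vertices lie between two vectors that differ in at most $4k^{3/5}$ places.
The total is at most $(2p+4)k^{3/5}\le k^{2/3}$.
\end{proof}

\begin{proposition}\label{prop:few}
If $L$ uses at most $2k^4$ colors, then
\[
\log P(G,L)\ge\log P(G,k)+\frac{e^{-5b}}{2k^2}\,D(L).
\]
\end{proposition}

\begin{proof}
Undo the comparators in reverse order, each in two steps. To recover $(A,B)$ from
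$(A\cup B,A\cap B)$, first split $A\cup B$ into $A$ and $B\setminus A$, and then merge
$B\setminus A$ with $A\cap B$. This gives $k$-assignments $L_0,L_1,\dots,L_m$, where $L_0$
is constant, $L_m=L$ and $m\le k^5$.

Let $E_i$ be the cut of step $i$. Both cuts of a comparator lie in $\partial A$, so each
edge $uv$ lies in at most $4p^2\alpha(uv)$ of the sets $E_i$. Let $\Theta_i$ be the function
$J$ of step $i$ if that step is a split, and $-J$ if it is a merge. For the $j$th comparator
undone,
\begin{equation}\label{eq:pair}
\Theta_{2j-1}(z)+\Theta_{2j}(z)=\log Z(z_A)+\log Z(z_B)-\log Z(z_{A\cup B})-\log Z(z_{A\cap B}).
\end{equation}

\noindent\emph{Step 1: a sequence of nearly uniform laws.}
Fix the order of the wires for now. Let $\nu_0$ be the uniform law on $L_0$-colorings.
Given $\nu_{i-1}$, consider
\[
H(\nu)+\E_\nu\Pi(y(\sigma))-\E_{\nu_{i-1}}\Pi(y(\sigma)),
\]
where $\nu$ is a law on $L_i$-colorings and $\Pi$ is a potential, normalized to vanish at
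one fixed point. This expression is concave in $\nu$ and linear in $\Pi$, and both domains
are compact and convex. So it has a saddle point $(\nu_i,\Pi_i)$.

Maximality in $\nu$ gives $\nu_i\propto e^{\Pi_i(y(\sigma))}$, so $\nu_i$ is nearly uniform.
Minimality in $\Pi$ and Kantorovich--Rubinstein duality give a coupling of
$\sigma_{i-1}\sim\nu_{i-1}$ and $\sigma_i\sim\nu_i$ for which, writing $y^{(i)}=y(\sigma_i)$,
\[
H(\nu_i)-\Lambda k\,\E\|y^{(i)}-y^{(i-1)}\|_1
=\log\sum_\sigma e^{\Pi_i(y(\sigma))}-\E\,\Pi_i(y^{(i-1)}).
\]
Here the sum is over $L_i$-colorings, and both sides equal the value at the saddle point.
Glue these couplings, so that $\sigma_0,\dots,\sigma_m$ are defined on one probability space.

Obtain $\eta_i$ from $\sigma_{i-1}$ by erasing the color or colors involved in step $i$. Let
$R_i(\eta)$ be the sum $\Xi(\eta)$ for $L_i$ divided by the sum $\Xi(\eta)$ for $L_{i-1}$,
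both formed with $\Pi_i$. By \eqref{eq:total},
\[
\sum_\sigma e^{\Pi_i(y(\sigma))}
=\E\Bigl[\frac{e^{\Pi_i(y^{(i-1)})}R_i(\eta_i)}{\nu_{i-1}(\sigma_{i-1})}\Bigr].
\]
Jensen's inequality therefore gives
\[
H(\nu_i)-H(\nu_{i-1})\ge\Lambda k\,\E\|y^{(i)}-y^{(i-1)}\|_1+\E\log R_i(\eta_i).
\]
Now $H(\nu_0)=\log P(G,k)$ and $H(\nu_m)\le\log P(G,L)$. Sum over $i$, and from here on
average also over the order of the wires. With $\mathcal M=\sum_i\|y^{(i)}-y^{(i-1)}\|_1$,
we obtain
\begin{equation}\label{eq:sum}
\log P(G,L)-\log P(G,k)\ge k^{3/4}\,\E\mathcal M+\E\sum_i\log R_i(\eta_i).
\end{equation}

\noindent\emph{Step 2: passing to hard-core models.}
Let $\Gamma_i$ be the set given by Lemma~\ref{lem:good} for $\sigma_i$. Let $\Gamma$ consist
of the balanced vertices that lie in every $\Gamma_i$ and have at most $\sqrt k$ recolored
neighbors in each of the erasures producing $\eta_1,\dots,\eta_m$. By \eqref{eq:dom} and a
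union bound,
\[
\Pp(v\notin\Gamma)\le\exp(-k^{1/30}).
\]
Each vector $z^{(i)}=(y^{(i)})_\Gamma$ is tame. By \eqref{eq:xy}, Lemma~\ref{lem:step}
applies to $\eta_i$ and $z^{(i-1)}$ in every outcome.

At most $k^t$ vertices lie within distance $t$ of $v$. Taking $t=\lceil\log^2k\rceil$ gives
$\E\beta_v\le e^{-\gamma t}+k^t\exp(-k^{1/30})\le\Lambda$. Since each edge $uv$ lies in at
most $4p^2\alpha(uv)$ cuts, we conclude that
\begin{equation}\label{eq:hc}
\E\sum_i\log R_i(\eta_i)\ge\E\sum_i\Theta_i(z^{(i-1)})-\frac{Cp^2\Lambda}{k^2}\,D(L).
\end{equation}

\noindent\emph{Step 3: submodularity.}
Fix an outcome. By Lemma~\ref{lem:entropy}(i), replacing $\Theta_{2j}(z^{(2j-1)})$ by
$\Theta_{2j}(z^{(2j-2)})$ for every $j$ changes $\sum_i\Theta_i(z^{(i-1)})$ by at most
$\mathcal M$.

After $j$ comparators have been undone, consider the wires touched by some comparator not yet
undone. Let $\mathcal K_j(z)$ be the sum of $\kappa_W(z)$ over the sets $W$ on these wires.
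Then $\mathcal K_0=\mathcal K_{m/2}=0$. In \eqref{eq:pair}, write
$\log Z(z_W)=\kappa_W(z)+\Phi_z(W)$ and take $z=z^{(2j-2)}$, whose entries on $\Gamma$ are at
least $1/k$. Lemma~\ref{lem:entropy}(ii) and $\kappa_A,\kappa_B\ge0$ give
\[
\Theta_{2j-1}(z)+\Theta_{2j}(z)\ge\mathcal K_j(z)-\mathcal K_{j-1}(z)
+\frac{e^{-5b}}{k^2}\,\bigl|E(A\setminus B,B\setminus A)\cap E(G[\Gamma])\bigr| .
\]
Sum over $j$. The terms in $\mathcal K$ add up to
\[
\sum_j\bigl(\mathcal K_j(z^{(2j-2)})-\mathcal K_j(z^{(2j)})\bigr).
\]
All vertices of $\Gamma$ are balanced. So, by Lemma~\ref{lem:sort}(ii), all but $k^{2/3}$ of
the terms of $\mathcal K_j$ vanish on every vector supported in $\Gamma$. By
Lemma~\ref{lem:entropy}(i), the last sum is thus at least $-Ck^{2/3}\mathcal M$. Using
Lemma~\ref{lem:sort}(i) for the remaining terms, we get
\begin{equation}\label{eq:gain}
\sum_i\Theta_i(z^{(i-1)})\ge\frac{e^{-5b}}{k^2}\sum_{uv\in E(G[\Gamma])}\alpha(uv)-Ck^{2/3}\mathcal M .
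\end{equation}

Combining \eqref{eq:sum}, \eqref{eq:hc} and \eqref{eq:gain} yields
\[
\log\frac{P(G,L)}{P(G,k)}\ge\bigl(k^{3/4}-Ck^{2/3}\bigr)\E\mathcal M
+\Bigl(e^{-5b}\bigl(1-2\exp(-k^{1/30})\bigr)-Cp^2\Lambda\Bigr)\frac{D(L)}{k^2}.
\]
Since $p=O(\log k)$ and $k$ is large, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be any $k$-assignment, and fix a linear order on its colors. Let $\pi$ map these
colors independently and uniformly to $[k^4]$. If $\pi$ is injective on $L(v)$, let $\pi_v$
be its restriction to $L(v)$. Otherwise, let $\pi_v$ be the increasing bijection from $L(v)$
to $\{k^4+1,\dots,k^4+k\}$. Then $L'(v)=\pi_v(L(v))$ defines a $k$-assignment with at most
$2k^4$ colors. For each edge $uv$, the map $\pi$ is injective on $L(u)\cup L(v)$ with
probability at least $1-2/k^2$. Hence $\E D(L')\ge(1-2/k^2)D(L)$.

An $L$-coloring must obey one constraint for each edge $uv$ and each $c\in L(u)\cap L(v)$,
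namely that $u$ and $v$ are not both colored $c$. Call this constraint \emph{lost} if
$\pi_u(c)\ne\pi_v(c)$. This can happen only if $L(u)\ne L(v)$ and $\pi$ fails to be injective
on $L(u)$ or on $L(v)$. So the expected number of lost constraints is at most $D(L)/k$.

Every $L'$-coloring pulls back to a choice of colors from $L$ that obeys all constraints
that are not lost. Impose the lost constraints one at a time. At each stage, every vertex
has at least $\eps k$ permitted colors given the colors of the others. So each new constraint
removes at most a proportion $(\eps k)^{-2}$ of the remaining choices. By
Proposition~\ref{prop:few},
\[
\log P(G,L)\ge\E\log P(G,L')-\frac{C}{k^3}\,D(L)\ge\log P(G,k)+\frac{e^{-5b}}{3k^2}\,D(L).
\]
As $5b=10/\eps$, this is the stated inequality. If $G$ is connected, then $D(L)=0$ only for
constant $L$.
\end{proof}

For the lower bound in Theorem~\ref{thm:sharp}, we combine two known constructions: the
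complete multipartite graphs studied by Kierstead~\cite{Kie}, and the degree-reducing gadget
of Emden-Weinert, Hougardy and Kreuter~\cite{EHK}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Theorem~\ref{thm:main} gives $\tau_\Delta\le\max\{k_0(\eps),\lceil\Delta/(1-\eps)\rceil\}$
for every $\eps\in(0,1)$. This proves the upper bound.

For the lower bound, let $t=\lceil\sqrt{3\Delta}\rceil$ and $k=\Delta-t+1$, with $\Delta$
large enough that $k\ge4$. Let $G_0$ be the complete $k$-partite graph with parts of size
three. Take disjoint sets $S_1,S_2,S_3$ of $\lceil k/2\rceil$ colors each. Give the three
vertices of each part lists of size $k$ inside $S_1\cup S_2$, $S_1\cup S_3$ and
$S_2\cup S_3$, respectively, and call this assignment $L$. An $L$-coloring would use at least
two colors on each part, and disjoint colors on distinct parts. Since
$3\lceil k/2\rceil<2k$, there is no $L$-coloring.

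Replace each vertex $v$ of $G_0$ by a clique of order $k-1$ that is completely joined to an
independent set $T_v$ of size $t$. Replace each edge $uv$ by one edge between $T_u$ and $T_v$.
As $3k-3\le t^2$, we can do so with at most $t$ such edges at each vertex. The resulting graph
$G$ is $k$-colorable and has maximum degree at most $k-1+t=\Delta$.

Give every vertex of the gadget of $v$ the list $L(v)$. In any coloring from these lists, each
$T_v$ is monochromatic, and we would obtain an $L$-coloring of $G_0$. Hence
$P_\ell(G,k)=0<P(G,k)$, and so $\tau_\Delta>k>\Delta-\sqrt{3\Delta}$.
\end{proof}

\end{document}
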